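\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\w}{\widehat}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}

\theoremstyle{definition}
\newtheorem*{example}{Example}

\title{The Casson--Lin invariant of a link as a degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2009, Harper and Saveliev defined a signed count $h(L)$ of projective
$SU(2)$ representations of the group of a two-component link $L\subset S^3$,
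and identified it with the linking number up to an overall sign. We give a
short proof of their theorem. Normalizing one meridian and its longitude to be
the quaternions $\qi$ and $\qj$ turns $h(L)$ into the degree of an explicit map
$SU(2)^n\to SU(2)^n$, and this degree is the linking number. The invariance of
$h(L)$ comes as a by-product.
\end{abstract}

\maketitle


\section{Introduction}
Following Casson's work on homology spheres, Lin \cite{Lin} used braids to
attach signs to the trace-free $SU(2)$ representations of a knot group, and
recovered the knot signature from the resulting count. Harper and Saveliev
\cite{HS1} adapted this method to projective representations and to links of two
components. Their construction starts with a braid $\sigma$ and a vector of
signs $\ep$, and produces an intersection number $h(\ep\sigma)$; we recall it
in Section \ref{S:def}. The purpose of this paper is to give a simpler proof of
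their two theorems.

\begin{theorem1}
The integer $h(\ep\sigma)$ depends only on the oriented two-component link
$L=\hat\sigma$, and hence defines a link invariant $h(L)$.
\end{theorem1}

\begin{theorem2}
If $\sigma$ is a braid with closure $\ell_1\cup\ell_2$, then
\[
h(\ep\sigma)\;=\;\pm\lk(\ell_1,\ell_2),
\]
with a sign independent of $\sigma$, of $\ep$, and of the number of strands. In
the conventions of Section \ref{S:def}, the sign is plus.
\end{theorem2}

In \cite{HS1}, the first theorem is proved by checking Markov moves. The second
is then obtained from a crossing change formula, which requires a reduction to
the pillowcase and an analysis of its corners by means of the Burau
representation. Boden and Herald \cite{BHe} later determined the overall sign by
working out the Hopf link. The linking number also appears in the Euler
characteristic of an instanton Floer homology of links \cite{HS2}, and an
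extension of $h$ to $SU(N)$ is due to Boden and Harper \cite{BHa}.

We compute $h(\ep\sigma)$ directly, for one braid at a time. In each of the
representations being counted, a meridian of $\ell_2$ anticommutes with its
longitude, so there is exactly one conjugate in which these two elements equal
$\qi$ and $\qj$. The conjugates so chosen form a fiber of a map
$F:SU(2)^n\to SU(2)^n$ given by words. A few row operations show that the
intersection signs are the local degrees of $F$, and the degree of $F$ is read
off from the exponents in the words. Apart from the definition of $h$, nothing
from \cite{HS1} is used.

The formula for the degree of a word map is due to Gerstenhaber and Rothaus
\cite{GR}. Its use for counting projective representations goes back to
Fr{\o}yshov \cite{F}, whose paper is the closest to ours in method. He combines
it with a calculation of the homology of the space of irreducible characters of
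a free group, whose generators he finds by setting two variables equal to $\qi$
and $\qj$. This evaluates an intersection number attached to a group
presentation, and for link groups the answer is again $\pm\lk(\ell_1,\ell_2)$.
That intersection number is set up differently from $h$, and we do not rely on
it. The rigidity of an anticommuting pair on a torus is likewise familiar from
Floer's work; see \cite{BD}. What we add is that the meridian and longitude
reduce the entire count to a single degree, and that the signs agree with those
coming from the braid.


\section{Braids and the definition of $h(\ep\sigma)$}\label{S:def}
Let $G=SU(2)$ be the group of unit quaternions, and let $\g$ be its Lie algebra,
oriented by the basis $\qi,\qj,\qk$. The group $SO(3)=G/\{\pm1\}$ acts on $G$,
on $\g$, and on $R_n=G^n$ by conjugation; equivariance will always refer to
these actions. A tuple is \emph{irreducible} if its entries do not all commute
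or, equivalently, if its stabilizer in $SO(3)$ is trivial. An asterisk will mark
the irreducible part of a space. For $X\in R_n$, write $\mu(X)=X_1\cdots X_n$.

\subsection{The braid action}
The generators of the braid group $\B_n$ act on $R_n$ by changing two adjacent
entries:
\begin{align*}
\sigma_i&:\ (X_i,X_{i+1})\mapsto(X_iX_{i+1}X_i^{-1},\,X_i),\\
\sigma_i^{-1}&:\ (X_i,X_{i+1})\mapsto(X_{i+1},\,X_{i+1}^{-1}X_iX_{i+1}).
\end{align*}
We count $\sigma_i$ as a positive crossing. Think of $X_1,\ldots,X_n$ as labels
carried along the strands. At a crossing of sign $\pm1$, the upper strand keeps
its label $Y$, and the label of the lower strand is conjugated by $Y^{\pm1}$.
Therefore,
\[
\sigma(X)_k=A_k\,X_{\pi(k)}\,A_k^{-1},
\]
where $\pi(k)$ is the initial position of the strand that ends in position $k$,
and $A_k$ is a word in $X_1,\ldots,X_n$ with one factor for each crossing at
which this strand goes under. The factor is a conjugate of $X_l^{\pm1}$, where
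$l$ is the initial position of the upper strand and $\pm1$ is the sign of the
crossing.

From now on, assume that $\hat\sigma=\ell_1\cup\ell_2$. Then the permutation
$\pi$ has two cycles $C_1$ and $C_2$, and we number the components so that
$1\in C_1$. Choose $\ep\in\{\pm1\}^n$ whose entries have product $-1$ over each
of the two cycles, and let $\ep\sigma(X)_k=\ep_k\,\sigma(X)_k$. The map
$\phi=\ep\sigma$ satisfies
\begin{equation}\label{E:phi}
\phi(X)_k=\ep_k\,A_k(X)\,X_{\pi(k)}\,A_k(X)^{-1}
\quad\text{and}\quad \mu\circ\phi=\mu.
\end{equation}

Fix $p\in C_2$, let $q$ be the length of $C_2$, and define the \emph{longitude}
\begin{equation}\label{E:lambda}
\lambda=A_p\,A_{\pi(p)}\cdots A_{\pi^{q-1}(p)}.
\end{equation}
The total exponent in $\lambda$ of the variables $X_k$ with $k\in C_1$ is the
signed number of crossings at which $\ell_2$ goes under $\ell_1$. In other
words, it equals $\lk(\ell_1,\ell_2)$.

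\subsection{Tangent spaces}
We identify all tangent spaces of $G$ with $\g$ by right translation, so that
$d(gh)=dg+\Ad(g)\,dh$ for $G$-valued functions $g$ and $h$. Put $P_0=1$ and
$P_k=X_1\cdots X_k$. The derivative of $\mu$ at $X$ is the map
$m_X:\g^n\to\g$,
\begin{equation}\label{E:m}
m_X(u)=u_1+\Ad(P_1)\,u_2+\ldots+\Ad(P_{n-1})\,u_n.
\end{equation}
Conjugating each $X_k$ by $e^{t\xi_k}$ moves $X$ with velocity
\[
\theta_X(\xi)=\big((1-\Ad X_1)\,\xi_1,\ldots,(1-\Ad X_n)\,\xi_n\big).
\]

\begin{lemma}\label{L:onto}
A vector $\eta\in\g$ is orthogonal to the image of $m_X\theta_X$ if and only if
it commutes with every $X_k$. In particular, $m_X\theta_X$ is onto for
$X\in R_n^*$.
\end{lemma}

\begin{proof}
Since $m_X\theta_X(\xi)=\sum_k(\Ad P_{k-1}-\Ad P_k)\,\xi_k$, orthogonality means
that $\Ad(P_k)^{-1}\eta$ is the same for $k=0,\ldots,n$. This says that $\eta$
commutes with every $P_k$ or, equivalently, with every $X_k$.
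\end{proof}

\subsection{The definition}
Let $Q_n=(S^2)^n\subset R_n$ consist of the tuples with trace-free entries. Its
tangent space at $X$ is the image of $\theta_X$. Define
\[
f:Q_n\times Q_n\to G,\qquad f(X,Y)=\mu(X)\,\mu(Y)^{-1},
\]
and let $H_n=f^{-1}(1)$. Along $H_n$ we have $df(u,v)=m_X(u)-m_Y(v)$, which is
onto at irreducible points by Lemma \ref{L:onto}. Thus $\w H_n=H_n^*/SO(3)$ is a
manifold of dimension $4n-6$. The diagonal and the graph of $\phi=\ep\sigma$
give rise to submanifolds
\[
\w\Delta_n=\{\,[X,X]\mid X\in Q_n^*\,\}
\quad\text{and}\quad
\w\Gamma_\phi=\{\,[X,\phi(X)]\mid X\in Q_n^*\,\}
\]
of dimension $2n-3$, both closed as subsets of $\w H_n$. Their intersection is
compact because $\phi$ has no reducible fixed points; see Proposition
\ref{P:fiber} below. The integer $h(\ep\sigma)$ is the intersection number of
$\w\Delta_n$ with $\w\Gamma_{\ep\sigma}$. It can be computed using any compactly
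supported isotopy that makes the latter transverse to the former.

\subsection{Orientations}
Give $Q_n$ and $Q_n\times Q_n$ the product orientations, and orient the diagonal
and the graph by projecting to the first factor. The orientations of $H_n^*$ and
of the three quotients by $SO(3)$ are then determined by the base--fiber rule,
in which we put the base first. The parities of all the dimensions involved are
independent of $n$, so any other reading of this rule changes $h$ by at most an
overall sign.


\section{The map $F$}
To leave room for a perturbation, we call a map $\phi:R_n\to R_n$
\emph{admissible} if it satisfies \eqref{E:phi}, with the same $\ep$ and $\pi$,
for some smooth equivariant maps $A_k:R_n\to G$ homotopic to the original words.
Given such a map, define $\w\Gamma_\phi$ as above and $\lambda$ by
\eqref{E:lambda}, and let
\[
r_k(X)=X_k\,\phi(X)_k^{-1},\qquad k=1,\ldots,n.
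\]
The fixed points of $\phi$ are the solutions of $r_1=\ldots=r_n=1$. Define a map
$F:R_n\to R_n$ and a point $z\in R_n$ by
\begin{alignat*}{3}
F_1&=\lambda,&\qquad F_p&=X_p,&\qquad F_k&=r_k\quad\text{for $k\ne1,p$},\\
z_1&=\qj,&\qquad z_p&=\qi,&\qquad z_k&=1\quad\ \text{for $k\ne1,p$}.
\end{alignat*}

\subsection{The fiber over $z$}
We begin by expressing the commutator of the meridian $X_p$ and the longitude
$\lambda$ in terms of the $r_k$.

\begin{lemma}\label{L:comm}
Let $\kappa=-X_p\,\lambda\,X_p^{-1}\lambda^{-1}$, and let $w_s$ be the product
of the first $s$ factors in \eqref{E:lambda}. Then
\[
\kappa\;=\;r_p\cdot\prod_{s=1}^{q-1}\,w_s\,r_{\pi^s(p)}\,w_s^{-1}.
\]
\end{lemma}

\begin{proof}
Put $Z_s=\ep_p\cdots\ep_{\pi^{s-1}(p)}\;w_s\,X_{\pi^s(p)}\,w_s^{-1}$, so that
$Z_0=X_p$ and $Z_q=-\lambda X_p\lambda^{-1}$. By \eqref{E:phi}, we have
$Z_sZ_{s+1}^{-1}=w_s\,r_{\pi^s(p)}\,w_s^{-1}$. Multiply these equalities for
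$s=0,\ldots,q-1$.
\end{proof}

\begin{proposition}\label{P:fiber}
All fixed points of an admissible map $\phi$ lie in $Q_n^*$, and
$X\mapsto[X,X]$ is a bijection from $F^{-1}(z)$ to
$\w\Delta_n\cap\w\Gamma_\phi$.
\end{proposition}

\begin{proof}
Since $\phi$ preserves $\mu$, the equation $r_1=1$ follows from the other
equations $r_k=1$. By Lemma \ref{L:comm}, the equation $r_p=1$ can then be
replaced by $\kappa=1$. Thus $X$ is fixed if and only if $r_k(X)=1$ for
$k\ne1,p$ and $X_p$ anticommutes with $\lambda(X)$.

Two unit quaternions anticommute precisely when they are imaginary and
orthogonal, that is, when some element of $SO(3)$ takes them to $\qi$ and $\qj$.
This element is unique. As $F$ is equivariant, we conclude that $F^{-1}(z)$
consists of fixed points and meets each orbit of fixed points exactly once, and
that fixed points have trivial stabilizer. Finally, a fixed point satisfies
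$\tr X_k=\ep_k\tr X_{\pi(k)}$, and going around a cycle of $\pi$ gives
$\tr X_k=-\tr X_k$.
\end{proof}

\subsection{The degree}
Suppose that a map $G^n\to G^n$ is given by $n$ words, and let $M_{kl}$ be the
total exponent of $X_l$ in the $k$th word. Then the degree of the map is
$\det M$; see \cite{GR}. For $G=S^3$, the proof is brief. The ring $H^*(G^n)$ is
an exterior algebra on the classes $e_1,\ldots,e_n$ of degree three coming from
the factors. On the $l$th factor, the $k$th word restricts to the power map
$X_l\mapsto X_l^{M_{kl}}$, which has degree $M_{kl}$. Hence $e_k$ pulls back to
$\sum_l M_{kl}\,e_l$, and $e_1\cdots e_n$ gets multiplied by $\det M$.

\begin{proposition}\label{P:degree}
For any admissible map, $\deg F=\lk(\ell_1,\ell_2)$.
\end{proposition}

\begin{proof}
Deform the $A_k$ to the original words and the constants $\ep_k\in G$ to $1$.
This is a homotopy from $F$ to a word map. Viewing $e_k$ as the $k$th unit row
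vector, the $p$th row of its matrix $M$ is $e_p$, the $k$th row is
$e_k-e_{\pi(k)}$ for $k\ne1,p$, and the first row lists the exponents in
$\lambda$. Add to the first column all the other columns indexed by $C_1$. Its
top entry becomes $\lk(\ell_1,\ell_2)$ and its remaining entries vanish. The
complementary block has the form $1-N$, where $N$ is nilpotent because iterating
$\pi$ takes every index to $1$ or to $p$. So this block has determinant one.
\end{proof}


\section{The invariant $h(\ep\sigma)$ as the degree of $F$}
It remains to make the intersection transverse and to check that the bijection
of Proposition \ref{P:fiber} preserves signs. For $X\in Q_n^*$, let
\[
K_X=T_XQ_n\cap\ker m_X.
\]
This space has dimension $2n-3$, and the map $(u,v)\mapsto u-v$ identifies it
with the normal space to $\w\Delta_n\subset\w H_n$ at $[X,X]$.

\subsection{Transversality}
The usual general position argument can be carried out within the class of
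admissible maps.

\begin{proposition}\label{P:perturb}
There is a compactly supported isotopy of $\w H_n$ taking $\w\Gamma_{\ep\sigma}$
to $\w\Gamma_\phi$, where $\phi$ is admissible and $\w\Gamma_\phi$ is transverse
to $\w\Delta_n$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:onto}, the kernels of $m_X\theta_X$ form an equivariant vector
bundle over $R_n^*$. Let $\xi$ be an equivariant section with compact support,
extended by zero to $R_n$. The flow $\tau_s$ of the vector field
$\theta_X(\xi(X))$ is equivariant and preserves $\mu$. It has the form
\[
\tau_s(X)_k=B_k(s,X)\,X_k\,B_k(s,X)^{-1},
\]
where $B_k$ solves $\dot B_kB_k^{-1}=\xi_k(\tau_s(X))$ with $B_k(0,X)=1$. The
maps $B_k(s,\cdot\,)$ are equivariant and null-homotopic, so composing with
$\tau_s$ preserves admissibility.

Since $SO(3)$ acts freely on $R_n^*$, the section $\xi$ can be given any value
at a given point. The values of our vector fields at $X\in Q_n^*$ therefore fill
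out $K_X$. The fixed point set of $\ep\sigma$ is a compact subset of $Q_n^*$, so
some finite collection of these fields spans $K_X$ at each of its points. Let
$\tau_t$, for $t=(t_1,\ldots,t_\nu)\in\R^\nu$, be the composition of their flows
for times $t_1,\ldots,t_\nu$, and let $\phi_t=\tau_t\circ\ep\sigma$. The map
\[
\R^\nu\times Q_n^*/SO(3)\to\w H_n,\qquad (t,[X])\mapsto[X,\phi_t(X)],
\]
is transverse to $\w\Delta_n$ along $t=0$. It remains so for $t$ in a small
ball because, $Q_n$ being compact, the fixed points of $\phi_t$ stay close to
those of $\phi_0$. By Sard's theorem, $\w\Gamma_{\phi_t}$ is transverse to
$\w\Delta_n$ for almost every $t$ in this ball. The required isotopy is
$[X,Y]\mapsto[X,\tau_{st}(Y)]$, $0\le s\le1$; it is stationary unless $Y$ lies in
a fixed compact subset of $R_n^*$.
\end{proof}

\subsection{Comparison of signs}
The next statement is a matter of linear algebra.

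\begin{proposition}\label{P:signs}
Let $\phi$ be admissible and let $X\in F^{-1}(z)$. Then $\w\Delta_n$ and
$\w\Gamma_\phi$ are transverse at $[X,X]$ if and only if $\det dF\ne0$ at $X$, in
which case the sign of the intersection is that of $\det dF$.
\end{proposition}

\begin{proof}
All derivatives are taken at $X$. Write $T=T_XQ_n\subset\g^n$, $m=m_X$, and
$K=K_X$, and let $a:\g\to T$ be the infinitesimal conjugation action. The
endomorphism
\[
D=1-d\phi=(dr_1,\ldots,dr_n)
\]
of $\g^n$ preserves $T$. It satisfies $Da=0$ and $mD=0$, because $\phi$ is
equivariant and preserves $\mu$.

By Lemma \ref{L:onto}, there is a linear map $c:\g\to T$ with $mc=1$. Next, let
$x=(x_1,x_2,x_3)$ and $y=(y_1,y_2,y_3)$ denote the linear maps $dX_p$ and
$d\lambda$ from $\g^n$ to $\g=\R^3$, and define
\[
b=\tfrac12\,(y_1,x_2,x_3):\ \g^n\to\g.
\]
Since $X_p=\qi$ and $\lambda(X)=\qj$, equivariance gives
\[
xa=1-\Ad\qi=\operatorname{diag}(0,2,2),\qquad
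ya=1-\Ad\qj=\operatorname{diag}(2,0,2),
\]
hence $ba=1$. We will relate both of the signs in question to the endomorphism
$E=D+cb$ of $\g^n$.

\smallskip\noindent
\emph{Step 1: the intersection sign is the sign of $\det(E|_T)$.} Let
$W=T\cap\ker b$, and orient $W$ and $K$ so that
\[
T=a(\g)\oplus W=c(\g)\oplus K
\]
as oriented spaces. Use the coordinates $(u,u-v)$ on $T\oplus T$; they are
positively oriented since $\dim T$ is even. In these coordinates, $df$ is $m$
applied to the second entry, and the tangent space to the orbit is
$a(\g)\oplus0$. Thus the tangent spaces to $H_n$ and $\w H_n$ are $T\oplus K$ and
$W\oplus K$. This holds with orientations, because the only summands to be moved
past $\g$ are the even-dimensional $T$ and $W\oplus K$. The tangent spaces to
$\w\Delta_n$ and $\w\Gamma_\phi$ are $\{(w,0)\}$ and $\{(w,Dw)\}$ with $w\in W$,
and projection to $W$ respects their orientations up to a common sign. So the
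intersection is transverse exactly when $D:W\to K$ is an isomorphism, and its
sign is the sign of this isomorphism. Now observe that $Ea=c$ and $E|_W=D|_W$.

\smallskip\noindent
\emph{Step 2: $\det E=4\det(E|_T)$.} Identify $\g^n/T$ with $\R^n$ using the
derivatives of $\tr X_1,\ldots,\tr X_n$. On this quotient, $cb$ acts by zero and,
according to \eqref{E:phi}, $d\phi$ acts by $(t_k)\mapsto(\ep_k\,t_{\pi(k)})$.
Each of the two cycles of $\pi$ contributes the factor $1-\prod\ep_k=2$ to the
determinant of $1-d\phi$.

\smallskip\noindent
\emph{Step 3: $\det E=\det dF$.} View $E$ as a matrix with $n$ block rows
$dr_k+c_kb$, where $c=(c_1,\ldots,c_n)$. Adding multiples of some block rows to
another one does not change the determinant. By \eqref{E:m}, such an operation
replaces the first row by $mE=b$. Use this row to remove the terms $c_kb$ from
all the others, which leaves the rows $b,dr_2,\ldots,dr_n$. All $r_k$ equal $1$
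at $X$, hence Lemma \ref{L:comm} gives
\[
d\kappa=dr_p+\sum_{s=1}^{q-1}\Ad(w_s)\,dr_{\pi^s(p)},
\]
and we may replace the row $dr_p$ by $d\kappa$. The resulting matrix differs
from $dF$ only in rows $1$ and $p$, where it has $(b,d\kappa)$ in place of
$(y,x)$. From the definition of $\kappa$, we find
\[
d\kappa=(1-\Ad\qj)\,x-(1-\Ad\qi)\,y=2\,(x_1,\,-y_2,\,x_3-y_3).
\]
The substitution $(y,x)\mapsto(b,d\kappa)$ is therefore the direct sum of the
three maps
\[
(y_1,x_1)\mapsto(\tfrac12y_1,\,2x_1),\qquad
(y_2,x_2)\mapsto(\tfrac12x_2,\,-2y_2),
\]
\[
(y_3,x_3)\mapsto(\tfrac12x_3,\,2x_3-2y_3),
\]
each of which has determinant one.
\end{proof}

\subsection{Proof of Theorems 1 and 2}
Choose $\phi$ as in Proposition \ref{P:perturb}. By Propositions \ref{P:fiber}
and \ref{P:signs}, the point $z$ is a regular value of the corresponding map $F$,
and the signed count of $\w\Delta_n\cap\w\Gamma_\phi$ equals that of
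$F^{-1}(z)$. Together with Proposition \ref{P:degree}, this gives
\[
h(\ep\sigma)\;=\;\deg F\;=\;\lk(\ell_1,\ell_2),
\]
which is Theorem 2. The right hand side depends only on the oriented link
$\hat\sigma$, and every oriented link is a closed braid by Alexander's theorem
\cite{A}. Theorem 1 follows. \qed

\begin{example}
For the Hopf braid $\sigma_1^2$, we have $p=2$ and $\lambda=X_1$. Thus $F$ is
the identity map and $h=1$. For $\sigma_1^{-2}$, we have
$\lambda=X_2^{-1}X_1^{-1}X_2$ and $h=-1$. In the conventions of Boden and Herald
\cite{BHe}, the right-handed Hopf braid acts on $R_2$ by the map that we call
$\sigma_1^{-2}$, so our answer agrees with their formula
$h(L)=-\lk(\ell_1,\ell_2)$.
\end{example}


\end{document}
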